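# A short proof of the sharp spectral asymptotics for the generic 4-dimensional Schrödinger operator with a strong magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivrii proved that in dimension 4, for a generic non-degenerate magnetic field and a generic potential, the magnetic Weyl formula holds with the remainder $O(\mu^{-1}h^{-3})$ for $1\le\mu\le c_0h^{-1}$. I give a new proof which treats all large $\mu$ at once and needs no microlocal canonical form.

## 0. Introduction

For magnetic fields of full rank in dimension $d$, the remainder estimate $O(\mu^{-1}h^{1-d})$ was obtained in [Iv1] under a microhyperbolicity condition. For $d=4$ this condition can fail along a curve which no small perturbation removes. Ivrii [Iv2] showed that the estimate nevertheless holds generically; see also [Iv3, vol. IV].

His proof distinguishes several ranges of $\mu$. Within them it treats separately regular points, resonances, and points where the two magnetic intensities coincide. It uses canonical forms of high order and relies on [Iv1] and other earlier papers. Smooth functions of the operator and Weyl laws for $\mu h\asymp1$ have since been studied in [Ch, Ko], but I know of no other proof of the sharp estimate.

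Let $\Omega\subset\mathbb R^4$ be open, and let $A$ be any self-adjoint extension from $C_0^\infty(\Omega)$ of
$$\tfrac12\Big(\sum_{j,k}P_jg^{jk}(x)P_k-V\Big),\qquad P_j=hD_j-\mu V_j. \tag{0.1}$$
The coefficients are real and smooth, and $\mathbf g=(g^{jk})$ is positive definite. Write $e(x,y,\tau)$ for the kernel of the spectral projector. Put $F_{jk}=\partial_jV_k-\partial_kV_j$ and $g=\det\mathbf g^{-1}$, and let $\pm if_1,\pm if_2$, with $f_1\ge f_2\ge0$, be the eigenvalues of $\mathbf gF$. The magnetic Weyl expression is
$$\mathcal E^{\rm MW}(x,0)=(2\pi)^{-2}\mu^2h^{-2}\sum_{m,n\ge0}\theta\big(V-(2m+1)\mu hf_1-(2n+1)\mu hf_2\big)f_1f_2\sqrt g. \tag{0.2}$$

**Theorem 0.1** ([Iv2, Theorem 0.3]). *Fix $\mathbf g$, a compact set $K\subset\Omega$ and $c_0>0$. Among the $(V_1,\dots,V_4;V)$ with $f_2>0$ on $K$ there is a $C^\infty$-open dense set with the following property. For each of its elements and each smooth $\psi$ supported in $K$,*
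$$\Big|\int\big(e(x,x,0)-\mathcal E^{\rm MW}(x,0)\big)\psi(x)\,dx\Big|\le C\mu^{-1}h^{-3},\qquad 0<h\le1,\quad 1\le\mu\le c_0h^{-1}. \tag{0.3}$$

**Remark 0.2.** (i) The generic conditions are (G1)–(G4) below. The potential $V$ may change sign. Only finitely many derivatives of the coefficients enter the proof.

(ii) The paper [Iv2] also states a weaker estimate, with a correction term, for non-generic $V$ (Theorem 0.2 there). I do not treat that statement.

(iii) I use the standard Weyl calculus [DS, Chapters 7–9] and, for bounded $\mu$ only, the ordinary sharp Weyl law. No result on strong magnetic fields is used.

To describe the proof, put
$$\varepsilon=\mu^{-1},\qquad\eta=\mu h,\qquad\hbar=\mu^{-1}h=\eta\varepsilon^2. \tag{0.4}$$
The relative error to be reached is $\hbar$. I include the operator in a family with independent parameters $\varepsilon,\eta,\hbar$, so that (0.2) corresponds to $\varepsilon=\hbar=0$.

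A tube of radius $\varepsilon^{2/3}$ around the exceptional curve has volume $O(\varepsilon^2)$, so the crude relative error $O(\eta)$ suffices there. At a larger distance $r$ from the curve, energy scales much smaller than $r^2$ contribute almost nothing. For the remaining scales it is enough to differentiate once in $\hbar$ and twice in $\varepsilon$. The only normal form needed is the removal of one cubic term at a frozen point.

Several tools are borrowed. Microhyperbolicity and the partition according to its strength come from Ivrii's work. Guiding centres are classical; see [HS, Iv2]. The complex deformation of a trace follows the idea of [DS, Chapter 12] and [ADF], and the bound on the propagation speed is a Combes–Thomas argument [CT]. Coherent states are used as in [Be], and the passage to a model operator is in the spirit of [So].

**Plan of the paper.** Section 1 describes the generic geometry, and Section 2 introduces the family. Section 3 contains the propagation and Tauberian estimates. Section 4 compares the family with its limit, and Section 5 adds up the errors.

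Throughout, $\langle t\rangle=(1+t^2)^{1/2}$. An estimate containing the exponent $N$ holds for every $N$, with a constant depending on $N$.

## 1. Geometry and Preliminary Analysis

### 1.1. Generic conditions

Put
$$f=\tfrac12(f_1+f_2),\qquad\kappa=\frac{f_1-f_2}{f_1+f_2},\qquad W=\frac Vf,\qquad\gamma=\big|\kappa-\tfrac13\big|.$$
Thus $f_1=f_2$ on $\Sigma=\{\kappa=0\}$, and $f_1=2f_2$ on $\Xi=\{\gamma=0\}$.

Take a smooth local orthonormal frame $e_1,e_2$ of the positive spectral subspace of the Hermitian matrix $i\mathbf g^{1/2}F\mathbf g^{1/2}$. In this frame the restriction of the matrix is $\mathbf M=f(1+w\cdot\sigma)$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The vector $w(x)\in\mathbb R^3$ is smooth and $|w|=\kappa$. A change of frame or of coordinates only rotates it.

With $z=\sqrt2\,\mathbf M^{-1/2}(\bar e_a\cdot\mathbf g^{1/2}p)_{a=1,2}$ and $S=(z^*\sigma_kz)_{k=1,2,3}$,
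$$\sum g^{jk}p_jp_k-V=f\big(|z|^2+w\cdot S-W\big),\qquad|S|=|z|^2. \tag{1.1}$$
If $x$ is frozen and $[p_j,p_k]=i\eta F_{jk}$, then $[z_a,z_b]=0$ and $[z_a,z_b^*]=2\eta\delta_{ab}$. So the Weyl quantization of (1.1) has the eigenvalues
$$\lambda_I=f\big(I_1+I_2+(I_1-I_2)\kappa-W\big),\qquad I_1,I_2\in\{\eta,3\eta,5\eta,\dots\}. \tag{1.2}$$

The first two generic conditions are:

**(G1)** $dw$ has rank 3 on $\Sigma$, and $d\kappa\ne0$ on $\Xi$.

**(G2)** At each critical point of $W$ one has $W\ne0$, $\kappa\ne0$ and $d\kappa\ne0$.

For $n\in\mathbb R^3$ put
$$\Psi(x,n)=n\cdot dw(x)-dW(x),\qquad\mathcal M=\{(x,n):\ w\times n=0,\ (w,n)\ne0\}.$$
By (G1), $\mathcal M$ is a 5-dimensional manifold. Locally on it $w=\tilde\kappa\mathbf e$ and $n=\nu\mathbf e$, with a smooth unit vector $\mathbf e$ and smooth functions $\nu$ and $\tilde\kappa=\pm\kappa$. The sets $\{\kappa=0\}$ and $\{\kappa=\frac13\}$ are hypersurfaces of $\mathcal M$ on which $d\tilde\kappa\neq0$. The restriction $\Psi|_{\mathcal M}$ does not depend on the frame, if $n$ is rotated together with $w$. The other two conditions are:

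**(G3)** Zero is a regular value of $\Psi$ on $\mathcal M$ and on each of these two hypersurfaces.

**(G4)** On the curve $\mathcal Z=\mathcal M\cap\{\Psi=0\}$ the critical points of $\nu$ are non-degenerate.

By (G3), the zeros of $\tilde\kappa$ and of $\kappa-\frac13$ along $\mathcal Z$ are simple. I require (G1), (G2) on $K$, and (G3), (G4) at the points of the compact set
$$\{(x,n):\ x\in K,\quad w\times n=0,\quad\Psi=0,\quad(1-\kappa)|n|\le W\}. \tag{1.3}$$
By (G2), this set lies in $\mathcal Z\cap\{W>0\}$.

**Proposition 1.1.** *These conditions define an open dense set. If they hold on $K$, they hold on a neighbourhood of $K$.*

*Proof.* Openness and the last assertion follow from compactness. For density, make four successive small perturbations near $K$, regarding $F$ and $W$ as the independent data.

(i) The number $\kappa$ is the ratio of the smaller to the larger of the norms of the self-dual and anti-self-dual parts of $F$. Hence, in the space of non-degenerate forms, $\{\kappa=0\}$ has codimension 3, $\kappa$ is locally comparable to the distance from it, and $d_F\kappa\ne0$ elsewhere. By Sard's theorem, adding almost any small constant form makes $F$ transversal to $\{\kappa=0\}$ and $\{\kappa=\frac13\}$. Then $\Sigma$ is a curve and $|w|\asymp\operatorname{dist}(x,\Sigma)$, which gives (G1). (In [Iv2], $\Sigma$ is described as a surface. This does not affect the statement of the theorem.)

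(ii) After a generic affine function is added, $W$ has finitely many critical points $\bar x$, and $W\kappa\ne0$ at them. Near each $\bar x$ add $\frac t2(x_j-\bar x_j)^2$ to $V_k$, keeping $W$ fixed. This changes $\partial_j\kappa(\bar x)$ by $t\,\partial\kappa/\partial F_{jk}$, which is non-zero for suitable $j\ne k$. This gives (G2).

(iii) Adding a linear function to $W$ shifts $\Psi$ by a constant covector. So Sard's theorem gives (G3).

(iv) The map $(\tilde\kappa,\nu)$ is an immersion of $\mathcal Z$. Over $\Sigma$ this follows from (G3). Elsewhere we may write $\Psi=\nu\,d\kappa-dW$, with differential $(\dot x,\dot\nu)\mapsto Q\dot x+\dot\nu\,d\kappa$ for a symmetric matrix $Q$. If a vector tangent to $\mathcal Z$ has $\dot\nu=d\kappa(\dot x)=0$, then $Q\dot x=0$. So $\dot x$ annihilates the range of this surjective differential, and $\dot x=0$.

Now add $t\kappa^2/2$ to $W$. This replaces $\Psi(x,n)$ by $\Psi(x,n-tw)$. It therefore preserves (G3) and replaces $\nu|_{\mathcal Z}$ by $\nu+t\tilde\kappa$. By Sard's theorem, this is a Morse function for almost every $t$. ∎

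### 1.2. Microhyperbolicity

Near a point of $K$ choose Darboux coordinates. Then $F$ is the constant standard matrix $J$, with $J^2=-1$, and $f_1f_2\sqrt g=1$. Fix a small $\delta>0$, and put $U_t=\{|x|_\infty\le t\delta\}$ and $U=U_4$.

Cover the set (1.3), with $U$ in place of $K$, by the interiors of finitely many compact arcs of $\mathcal Z$ on which $W>0$ and (G3), (G4) hold. Let $\Lambda$ be the union of their projections to the $x$-space, and put
$$d(y)=\min\big(1,\operatorname{dist}(y,\Lambda)\big),\qquad T_r=\{y\in U:\ d(y)\le r\}.$$
If $\Lambda$ is empty, $d=1$. Vectors $\ell\in\mathbb R^4$ act on functions as derivatives.

**Proposition 1.2.** *Fix $R_0>0$. For every $y\in U$ there is $(\ell,\omega)$ in the unit ball of $\mathbb R^4\times\mathbb R^3$ such that, at $y$,*
$$(\ell w+\omega\times w)\cdot n-\ell W+\big((1-\kappa)|n|-W\big)_+\ge c\,d(y)\qquad\text{for all }|n|\le R_0. \tag{1.4}$$

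*Proof.* The left side is affine in $(\ell,\omega)$ and convex in $n$. By the minimax theorem it suffices to prove
$$|(\Psi,w\times n)|+\big((1-\kappa)|n|-W\big)_+\ge c\,d(y).$$
By compactness, only neighbourhoods of the zeros of the left side matter. At such a zero the differential of $w\times n$ has rank 2 and kernel $T\mathcal M$. So the differential of $(\Psi,w\times n)$ has kernel $T\mathcal Z$. Hence, nearby, $|(\Psi,w\times n)|\gtrsim\operatorname{dist}((y,n),\mathcal Z)\ge d(y)$. ∎

### 1.3. Analysis near $\Lambda$

From now on $I$ runs over the $O(\eta^{-2})$ indices with $|I|\le C$, where $C$ is so large that all other levels exceed 3 on $U$. Put
$$M_s(y)=\max_I|\nabla\lambda_I(y)|\,\langle\lambda_I(y)/s\rangle^{-1}\lesssim1.$$
Fix a small power of two $r_1$. In particular, $V\ge c>0$ on $T_{r_1}$.

**Proposition 1.3.** *Let $r\le r_1$ and $l=\log(2/r)$. Then:*

*(i) $|T_r|\lesssim r^3$, and*
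$$\int_{T_r}\kappa^{-1}\lesssim r^3l,\qquad\int_{T_r}\kappa^{-2}\lesssim r^2,\qquad\int_{T_r}(\gamma+r^3)^{-1}\lesssim r^3l^2.$$

*(ii) On $T_r\setminus\Sigma$, every unit vector $\ell\in\ker d\kappa$ satisfies $|\ell\lambda_I|\lesssim|\lambda_I|+r/\kappa$.*

*(iii) $\eta\int_{T_r}(r/\kappa)M_s\lesssim r^{7/2}s^{1/2}l$ for all $s>0$.*

*(iv) $\int_{T_r}\langle\lambda_I/r^{3/2}\rangle^{-2}\lesssim r^{3.1}$.*

*Proof.* (i) Take points $(x_i,n_i)$ on the arcs with parameter step $r$. The $O(1/r)$ balls $B_i=B(x_i,Cr)$ cover $T_r$. By (G1),
$$\int_{B_i}\kappa^{-j}\lesssim\frac{r^4}{(r+\kappa(x_i))^j}\quad(j=1,2),\qquad\int_{B_i}\frac1{\gamma+r^3}\lesssim\frac{r^4l}{r+\gamma(x_i)}. \tag{1.5}$$
Sum over $i$, using that $\tilde\kappa$ and $\kappa-\frac13$ have simple zeros along the arcs.

(ii) On $B_i$ we have $dW=n_i\cdot dw+O(r)$ and $w/\kappa=\pm\mathbf e_i+O(r/\kappa)$. Hence
$$dW=\pm\nu_i\,d\kappa+O(r/\kappa), \tag{1.6}$$
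and (ii) follows from (1.2).

(iii) The function $\lambda_I$ is Lipschitz, and its second derivatives are $O(1/\kappa)$. Let $\zeta\ge0$ be a cutoff at scale $r$ equal to 1 on $B_i$. Integration by parts gives
$$\int_{B_i}|\nabla\lambda_I|^2\langle\lambda_I/s\rangle^{-2}\le-s\int\arctan(\lambda_I/s)\operatorname{div}(\zeta\nabla\lambda_I)\lesssim sr^3. \tag{1.7}$$
Summing over $I$ gives $\eta^2\int_{B_i}M_s^2\lesssim sr^3$. Apply the Cauchy–Schwarz inequality and (1.5) on each ball, and sum over $i$.

(iv) By (1.7), the set where $|\nabla\lambda_I|\ge r^{1/5}$ contributes $O(r^{-2/5}r^{-1}r^{3/2}r^3)=O(r^{3.1})$. The set where $|\lambda_I|\ge r$ contributes $O(r^4)$. The set where $\kappa\le r^{1/2}$ has measure $O(r^{3.5}l)$ by (i).

By (G1), (G2) and the relation $dW=\pm\nu\,d\kappa$ on $\Lambda\setminus\Sigma$, we have $|d\kappa|\ge c$ on $T_{r_1}\setminus\Sigma$. So if $B_i$ contains one of the remaining points, (1.2) and (1.6) give $|I_1-I_2\mp\nu_i|\lesssim r^{1/5}$. By (G4), this holds for only $O(r^{1/10-1})$ indices $i$. These balls have total measure $O(r^{3.1})$. ∎

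## 2. Reduction to a Family of Operators

### 2.1. Guiding centres

For bounded $\mu$ I use the ordinary sharp Weyl law ([Iv4, Theorem 2.1.6(iii), Remark 2.1.7(i)], [Iv3, Chapter 4]). It states that if the principal symbol $a$ of (0.1) has no critical point on $\{a=0\}$ over $\operatorname{supp}\psi$, then
$$\int e(x,x,0)\psi\,dx=(2\pi h)^{-4}\iint_{a<0}\psi\,dx\,d\xi+O(h^{-3}).$$
The hypothesis follows from (G2). Counting lattice points in a triangle shows that the Weyl and magnetic Weyl expressions differ by $O(\mu h^{-3})$. So we may assume $\varepsilon\le\varepsilon_0$, with a constant $\varepsilon_0$ as small as needed.

By a partition of unity and polarization, assume $\psi=\psi_0^2$ with real $\psi_0$ supported in $U_1$. Fix $\chi_*\in C_0^\infty(\operatorname{int}U;[0,1])$ equal to 1 on $U_3$. The unitary passage to Darboux coordinates only adds $h^2$ times a smooth function to the potential. After a gauge transformation the $V_j$ are linear.

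Extend the coefficients from a neighbourhood of $U$ to $\mathbb R^4$, keeping the $V_j$ linear, so that $\mathbf g$ is constant and $-V=|x|^2$ at infinity. Let $\mathcal A$ be the resulting operator, normalized to agree with $2A$ near $U$.

The guiding centre $X=x+\varepsilon JP$ satisfies
$$[X_j,P_k]=0,\qquad[X_j,X_k]=-i\hbar J_{jk},\qquad[P_j,P_k]=i\eta J_{jk}. \tag{2.1}$$
So $L^2(\mathbb R^4)$ is the tensor product of a *slow* space carrying $X$ and a *fast* space carrying $P$. In the variables $(X,p)$ the Weyl symbol of $\mathcal A$ is
$$a=\sum g^{jk}(x)p_jp_k-V(x)+\eta^2\varepsilon^2q(x),\qquad x=X-\varepsilon Jp, \tag{2.2}$$
with a real $q\in C_0^\infty$.

Formulas (2.1), (2.2) make sense for *independent* parameters
$$|\varepsilon|\le\varepsilon_0,\qquad0\le\eta\le c_0,\qquad0\le\hbar\le c_0\varepsilon_0^2.$$
I call the parameters *physical* if $\hbar=\eta\varepsilon^2$. I call a family of operators *regular* if its symbol is a constant plus a Schwartz function of $(X,p)$, bounded in this sense together with all derivatives in the parameters. If the constant is zero, the family is *decaying*. Regular families form an algebra and have bounded norms.

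**Proposition 2.1.** *The operators $\mathcal A$ are self-adjoint and uniformly bounded below. For $\phi\in C_0^\infty(\mathbb R)$ the family $\phi(\mathcal A)$ is decaying. For a fixed support, each of its seminorms is bounded by some $C^k$-norm of $\phi$. At $\eta=\hbar=0$ its symbol is $\phi(a)$, and all Taylor coefficients in $(\eta,\hbar)$ there are supported in $a^{-1}(\operatorname{supp}\phi)$.*

*Proof.* This is the functional calculus of [DS, Chapter 8]. Its composition, boundedness and Beals theorems hold uniformly for two bounded Planck constants, by scaling each group of variables. Since $\eta$ need not be small, we check the initial parametrix.

For large $t$, the symbol $a+t$ is elliptic in $S(m)$, where $m=t+|X|^2+|p|^2$. Also $\partial_pa=O(t^{-1/2}+|\varepsilon|)$ in $S(m)$. Hence
$$(a+t)\#(a+t)^{-1}=1+O(\hbar+\varepsilon^2+t^{-1})\quad\text{in }S(1),$$
which is invertible. By Beals' theorem, $(\mathcal A-\zeta)^{-1}$ has a symbol in $S(m^{-1})$, with bounds polynomial in $|\operatorname{Im}\zeta|^{-1}$ for bounded $\zeta$.

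Differentiating the resolvent equation shows that each derivative in the parameters costs a fixed power of $m$ and of $|\operatorname{Im}\zeta|^{-1}$. Now use the Helffer–Sjöstrand formula. Rapid decay follows by factoring $(\mathcal A+t)^{-N}$ out of $\phi(\mathcal A)$. ∎

Here is a consequence for physical parameters. Let $\mathcal L$ be a polynomial in $P$ whose coefficients are smooth functions of $x$ supported in a compact set $K'$. Then
$$\text{the symbol of }\phi(\mathcal A)\mathcal L\text{ is }O(h^N)\text{ in }\mathcal S\text{ on }\{\operatorname{dist}(X,K')\ge\delta/4\}. \tag{2.3}$$
Indeed, its Taylor coefficients in $\varepsilon$ are supported in $\{X\in K'\}$. Those in $\eta$ are supported in $\{|p|\le C,\ X-\varepsilon Jp\in K'\}$. So the symbol is $O(\min(|\varepsilon|,\eta)^N)$ on the indicated set, and $h=|\varepsilon|\eta$.

Choose a smooth non-decreasing $\Phi$ with $\Phi(\lambda)=\lambda$ for $\lambda\le2$, constant for $\lambda\ge3$. I work with the regular family
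$$H=\Phi(\mathcal A).$$

### 2.2. Frozen operators

For a family $T$, let $T_y$ be the operator on the fast space obtained by setting $X=y$ and $\varepsilon=\hbar=0$ in the symbol. Thus $\mathcal A_y$ has the eigenvalues (1.2), and $H_y=\Phi(\mathcal A_y)$.

For regular $T$, the symbol of $T-T_y$ is $\sum a_j\arctan(X_j-y_j)+O(|\varepsilon|+\hbar)$ with $a_j\in S(1)$. Hence
$$\|(T-T_y)v\|\lesssim\sum_j\|\arctan(X_j-y_j)v\|+(|\varepsilon|+\hbar)\|v\|. \tag{2.4}$$
The same holds for Hilbert–Schmidt operators $v$. One can also freeze $p=\bar p$ and $\eta=0$, at the cost of the further terms $\|\arctan(P_j-\bar p_j)v\|$ and $\eta\|v\|$.

Differentiate (1.1) along $\ell$ at $y$. The variation of $z$ is generated by a quadratic Hamiltonian in $p$. So is any rotation of $w$, through the action of $SU(2)$ on $z$. Hence there is a real quadratic form $\beta(p)$, linear in $(\ell,\omega)$, such that the derivation
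$$\mathcal D_{\ell,\omega}=\ell\cdot\partial_X+\tfrac i\eta[\beta(P),\,\cdot\,]$$
satisfies
$$(\mathcal D_{\ell,\omega}\mathcal A)_y=\frac{\ell f}f\mathcal A_y+f\big((\ell w+\omega\times w)\cdot S-\ell W\big). \tag{2.5}$$
Here $S$, and below $|z|^2$, are Weyl quantized.

I shall use the Daleckii–Krein formula. Let $\mathcal D$ be $\mathcal D_{\ell,\omega}$ or $\partial_\varepsilon$. Between eigenvectors of $\mathcal A_y$ with eigenvalues $\lambda,\lambda'$,
$$\big((\mathcal DH)_y\big)_{\lambda\lambda'}=\frac{\Phi(\lambda)-\Phi(\lambda')}{\lambda-\lambda'}\big((\mathcal D\mathcal A)_y\big)_{\lambda\lambda'}. \tag{2.6}$$
It follows by differentiating the resolvent.

**Proposition 2.2.** *For each $y\in U$ there is $\mathcal D=\mathcal D_{\ell,\omega}$, with $|\ell|,|\omega|\le1$, such that for all unit vectors $v$*
$$\langle(\mathcal DH)v,v\rangle+C\|Hv\|+C\sum_j\|\arctan(X_j-y_j)v\|\ge c\,d(y)-C(|\varepsilon|+\hbar).$$

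*Proof.* By (2.4) it suffices to prove $\langle(\mathcal DH)_yv,v\rangle+C\|H_yv\|\ge c\,d(y)$. Let $E=\mathbf 1(\mathcal A_y\le2)$. Since $\|v-Ev\|\le\|H_yv\|$, we may assume $v=Ev$. By (2.6) we may then replace $(\mathcal DH)_y$ by (2.5).

Put $n=\langle Sv,v\rangle$. Non-negative quadratic forms have non-negative quantizations, so $|n|\le\langle|z|^2v,v\rangle$. By (1.1),
$$f\big((1-\kappa)|n|-W\big)\le\langle\mathcal A_yv,v\rangle\le\|H_yv\|.$$
So $|n|\le R_0$ for a fixed $R_0$, and (1.4) gives the result. ∎

### 2.3. The local spectral measure

Let $\Pi_y$ project onto the ground state of $|X-y|^2$ in the slow space, and act as the identity on the fast space. Its symbol is $4e^{-|X-y|^2/\hbar}$, and $\int\Pi_y\,dy=(2\pi\hbar)^2$.

I use the trace $\operatorname{tr}=(2\pi\eta)^2\operatorname{Tr}$ and the corresponding norms $\|\cdot\|_1,\|\cdot\|_2$. On the fast space $\|\langle P\rangle^{-4}\|_2\lesssim1$. Hence, for decaying $T$,
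$$\|(X_j-y_j)^kT\Pi_y\|_2\lesssim\hbar^{k/2},\qquad k\ge0. \tag{2.7}$$

Choose a real $\phi_1\in C_0^\infty(-\infty,2)$ equal to 1 on the spectrum of $\mathcal A$ below 1. Put $b=\phi_1(\mathcal A)\psi_0(X-\varepsilon JP)$ and define positive measures on $\mathbb R$ by
$$N_y(k)=\operatorname{tr}\big(k(H)\,b\,\Pi_yb^*\big),\qquad N_\chi=\int\chi(y)N_y\,dy\quad(\chi\ge0).$$
If $a_k$ is the symbol of $b^*k(H)b$, then
$$N_y(k)=e^{\hbar\Delta_y/4}\int a_k(y,p)\,dp. \tag{2.8}$$
So for smooth $k$, the number $N_y(k)$ is smooth in all parameters, including at $\eta=0$ and $\hbar=0$. Each derivative is bounded by some $C^j$-norm of $k$. It is *even in* $\varepsilon$, by the symmetry $(\varepsilon,p)\mapsto(-\varepsilon,-p)$.

At $\varepsilon=\hbar=0$ the measure is
$$N_y^0(k)=(2\pi\eta)^2\psi(y)\sum_I(\phi_1^2k)(\lambda_I(y)).$$
With $\Theta(\lambda)=\theta(-\lambda)$, this gives
$$\int\mathcal E^{\rm MW}(x,0)\psi\,dx=(2\pi h)^{-4}N^0_{\chi_*}(\Theta). \tag{2.9}$$
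For physical parameters and bounded $k$, (2.3) gives
$$\operatorname{Tr}\psi_0(\phi_1^2k)(\mathcal A)\psi_0=(2\pi h)^{-4}N_{\chi_*}(k)+O(h^N). \tag{2.10}$$

The mass of an energy window of width $L$ is measured by
$$m_y(L)=N_y\big(\langle\lambda/L\rangle^{-2}\big),\qquad m_\chi(L)=N_\chi\big(\langle\lambda/L\rangle^{-2}\big).$$
These functions increase with $L$, by a factor of at most 4 when $L$ is doubled.

**Proposition 2.3.** *Let $T$ be decaying, $y\in U$, $\hbar\le\eta\varepsilon^2$ and $|\varepsilon|\le s\lesssim1$. Then*
$$\|\langle H/s\rangle^{-1}T\Pi_y\|_2^2\lesssim\eta^2\sum_I\langle\lambda_I(y)/s\rangle^{-2}+s^2\lesssim\eta+s. \tag{2.11}$$
*If $|\varepsilon|\le r^{3/2}$ and $r\le1$, then*
$$\int_{T_r}m_y(r^{3/2})\,dy\lesssim r^{3.1}. \tag{2.12}$$

*Proof.* Put $v=(H_y-is)^{-1}T_y\Pi_y$. Then
$$(H-is)^{-1}T\Pi_y=v+(H-is)^{-1}\big((T-T_y)\Pi_y-(H-H_y)v\big).$$
Since $\hbar^{1/2}\lesssim s$, (2.4) gives $\|(H-H_y)v\|_2\lesssim s\|v\|_2$. Applied to the family $T\langle P\rangle^4$ and to $\langle P\rangle^{-4}\Pi_y$, it gives $\|(T-T_y)\Pi_y\|_2\lesssim s$. So the left side of (2.11) is $O(s^2\|v\|_2^2+s^2)$, which proves the first inequality.

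For each of the $O(1/\eta)$ values of $I_1$, the sum over $I_2$ is $O(1+s/\eta)$. This proves the second. Finally, (2.12) follows from Proposition 1.3(iv) for $r\le r_1$, and is trivial otherwise. ∎

## 3. Estimates

In this section the parameters are physical. Fix an even real $\rho\in\mathcal S(\mathbb R)$ whose Fourier transform is supported in $[-1,1]$ and equals 1 on $[-\frac12,\frac12]$. Put
$$\rho_L=L^{-1}\rho(\cdot/L),\qquad\Theta_L=\Theta*\rho_L,\qquad k_L=\Theta_L-\Theta_{2L}.$$
Then $k_L=k_1(\cdot/L)$ with $k_1\in\mathcal S$, and $\hat k_L$ is supported in $\frac1{4L}\le|u|\le\frac1L$. Fix also $\phi\in C_0^\infty((-2,2);[0,1])$ equal to 1 on $[-1,1]$.

### 3.1. Complex translations

Let $\mathcal D=i[\mathcal K,\cdot\,]$ with $\mathcal K$ self-adjoint, and let $0<\vartheta\le1$. For an operator $T$ put
$$T^{[\zeta]}=\int\rho(t-\zeta)\,e^{i\vartheta t\mathcal K}Te^{-i\vartheta t\mathcal K}\,dt,\qquad\zeta\in\mathbb C.$$
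This is entire in $\zeta$. For real $\zeta$ it is the conjugate of $T^{[0]}$ by $e^{i\vartheta\zeta\mathcal K}$. Since $\int\rho(t-\zeta)t^j\,dt=\zeta^j$, Taylor's formula gives, in the operator norm and in the trace norm,
$$T^{[\zeta]}=\sum_{j<N}\frac{(\vartheta\zeta)^j}{j!}\mathcal D^jT+O\big(\vartheta^N\|\mathcal D^NT\|\big),\qquad|\zeta|\le1. \tag{3.1}$$

**Proposition 3.1.** *Let $Z=X_j$ and $\tau\ge\hbar$, or $Z=P_j$ and $\tau\ge\eta$. Let $E_1,E_2$ be spectral projectors of $Z$ for two half-lines at distance $r\ge\tau$. Then*
$$\|E_1e^{iuH}E_2\|=O\big((\tau/r)^N\big)\qquad\text{for }|u|\le cr/\tau.$$

*Proof.* Take $\mathcal K=Z/\tau$ and $\vartheta=(\tau/r)^{1/2}$. All $\mathcal D^kH$ are bounded. So by (3.1) we may replace $H$ by $H^{[0]}$, and $\operatorname{Im}H^{[\pm i]}=O(\vartheta)$. For projectors on bounded intervals, the identity
$$E_1e^{iuH^{[0]}}E_2=E_1e^{-i\vartheta\zeta\mathcal K}e^{iuH^{[\zeta]}}e^{i\vartheta\zeta\mathcal K}E_2$$
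extends from real to complex $\zeta$. One of the choices $\zeta=\pm i$ bounds the norm by $\exp(-\vartheta r/\tau+C\vartheta|u|)\le e^{-1/(2\vartheta)}$. Let the intervals increase to half-lines. ∎

The next proposition is used in two settings:

- **(a)** $Z_j=X_j-y_j$ for $1\le j\le4$, $\tau=\hbar$, and $\mathcal D=\mathcal D_{\ell,\omega}$;
- **(b)** the same $Z_j$ together with $Z_{4+j}=P_j-\bar p_j$, $\tau=\eta$, and $\mathcal D=\ell\cdot\partial_p$.

Here $|\ell|,|\omega|\le1$. Put $Y_0=H$ and $Y_j=\arctan Z_j$. In both settings $\mathcal D$ has the form $i[\mathcal K,\cdot\,]$, and all $\mathcal D^kY_j$ are bounded.

**Proposition 3.2.** *For every $C_0$ there is $C_1$ with the following property. Let $r\le1$ and $r^{-2.01}\lesssim|u|\le cr/\tau$. Suppose that*
$$\langle(\mathcal DH)v,v\rangle+C_0\sum_{j\ge0}\|Y_jv\|\ge C_1r\qquad\text{for }\|v\|=1, \tag{3.2}$$
*and that an operator $B$ satisfies*
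$$\|\mathcal D^kB\|_1=O(r^{-k})\quad(k\ge0),\qquad\|\mathbf 1(|Z_j|\ge2r)B\|_1=O(|u|^{-N})\quad(j\ge1). \tag{3.3}$$
*Then $\operatorname{tr}\big(e^{iuH}\phi(H/r)B\big)=O(|u|^{-N})$.*

*Proof.* We may assume that $u$ is large and positive; for negative $u$ change the signs of $H$ and $\mathcal D$. Put $\vartheta=u^{-1/2}$, so that $\vartheta/r\lesssim u^{-1/402}$. Put
$$B'=\phi(H/r)B,\qquad Q=r^{-1}\sum_{j\ge0}Y_j^2\big(1-\phi(Y_j/4r)\big)\ge0.$$
We have $Q\ge r^{-1}\sum Y_j^2-Cr$ and $C_0\|Y_jv\|\le r^{-1}\|Y_jv\|^2+C_0^2r$. So for large $C_1$,
$$\mathcal DH+Q\ge r. \tag{3.4}$$
Writing $\phi$ as a Fourier integral gives $\|\mathcal D^kB'\|_1\lesssim r^{-k}$, and $\|\mathcal D^kQ\|\lesssim r^{1-k}$ for $k\ge2$.

First, $\|Qe^{itH}B'\|_1=O(u^{-N})$ for $0\le t\le u$. The term of $Q$ with $j=0$ annihilates $e^{itH}B'$. For the other terms, write $\phi(H/r)$ as an integral of $e^{it'H}$. The part $|t'|\ge u$ is $O((ru)^{-N})$, and to the rest we apply (3.3) and Proposition 3.1.

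The operator $H_Q=H+i\vartheta Q$ generates contractions $e^{itH_Q}$ for $t\ge0$. So Duhamel's formula and (3.1) give
$$\operatorname{tr}(e^{iuH}B')=\operatorname{tr}(e^{iuH_Q}B')+O(u^{-N})=\operatorname{tr}\big(e^{iuH_Q^{[0]}}B'^{[0]}\big)+O(u^{-N}).$$

The function $\operatorname{tr}(e^{iuH_Q^{[\zeta]}}B'^{[\zeta]})$ is entire and constant on the real axis, so we may evaluate it at $\zeta=i$. The term $-\vartheta^2\mathcal DQ$ in the expansion of $H_Q^{[i]}$ is self-adjoint. Therefore (3.1) and (3.4) give
$$\operatorname{Im}H_Q^{[i]}=\vartheta(\mathcal DH+Q)+O(\vartheta^2+\vartheta^3/r)\ge\vartheta r/2.$$
The trace is thus $O(e^{-u\vartheta r/2})=O(e^{-r/(2\vartheta)})$. ∎

### 3.2. Tauberian estimates

Call $\chi$ an *$r$-cutoff* if $0\le\chi\le1$, $\operatorname{supp}\chi\subset T_r$ and $\partial^\alpha\chi=O(r^{-|\alpha|})$. Call it an *$r$-shell* if, in addition, $d\ge r/4$ on its support.

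For dyadic $r<1$, mollification gives functions $0\le\zeta_r\le1$, smooth at scale $r$, equal to 1 on $\{d\le r/2\}$ and supported in $\{d\le3r/4\}$. Put $\zeta_1=1$. For any dyadic $r_0<1$,
$$\chi_*=\sum_{r_0\le r\le1}\chi_r,\qquad\chi_{r_0}=\chi_*\zeta_{r_0},\qquad\chi_r=\chi_*(\zeta_r-\zeta_{r/2})\quad(r>r_0). \tag{3.5}$$
Here $\chi_{r_0}$ is an $r_0$-cutoff, and the other terms are $r$-shells.

**Proposition 3.3.** *There is a constant $C_*\ge1$ such that:*

*(i) If $\chi$ is an $r$-shell, $|\varepsilon|\le r^{3/2}$ and $C_*\hbar/r\le L\lesssim r^{2.01}$, then*
$$N_\chi(k_L)=O(L^N),\qquad m_\chi(L)\lesssim Lr^{1.09}.$$

*(ii) $N_{\chi_*}(k_L)=O(L^N)$ for $C_*\eta\le L\le1$, and $m_y(\eta)\lesssim\eta$ for $y\in T_{r_1}$.*

*By continuity, these bounds also hold for $N^0$.*

*Proof.* For a finite positive measure $\mathsf n$ and $L\le L'$,
$$\mathsf n\big(\langle\lambda/L\rangle^{-2}\big)\lesssim\frac L{L'}\,\mathsf n\big(\langle\lambda/L'\rangle^{-2}\big)+L\int_{\frac1{2L'}\le|u|\le\frac1L}|\hat{\mathsf n}(u)|\,du. \tag{3.6}$$
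To see this, fix a non-negative $\rho_0\in\mathcal S$ with $\rho_0\ge1$ on $[-1,1]$ and $\operatorname{supp}\hat\rho_0\subset[-1,1]$. The function $k=(\langle\cdot\rangle^{-2}*\rho_0)(\cdot/L)$ is comparable to $\langle\lambda/L\rangle^{-2}$. We have $|k*\rho_{L'}|\lesssim(L/L')\langle\lambda/L'\rangle^{-2}$. The Fourier transform of $k-k*\rho_{L'}$ is $O(L)$ and is supported in the indicated range. This proves (3.6).

(i) Split $\chi$ into $O(r^{-4})$ pieces $\chi'$ supported in balls $B(y,r')$, where $y\in\operatorname{supp}\chi$, $r'=c'r$ and $c'$ is small. We have $|\varepsilon|+\hbar\lesssim\varepsilon_0^{1/3}r$. So Proposition 2.2 gives (3.2) in setting (a), with $r'$ in place of $r$.

Take $B=\int\chi'(y')\,b\Pi_{y'}b^*\,dy'$. Derivatives of $\Pi_{y'}$ in $X$ can be moved onto $\chi'$, which gives the first part of (3.3). The second follows from (2.7), because $\hbar^{1/2}/r\lesssim\hbar^{1/6}\lesssim|u|^{-1/6}$. Hence $\mathsf n=\phi(\lambda/r')N_\chi$ satisfies
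$$\hat{\mathsf n}(u)=O(|u|^{-N}),\qquad r^{-2.01}\lesssim|u|\le cr'/\hbar.$$
Also $k_L(1-\phi(\lambda/r'))=O((L/r)^N)$. This proves the first bound.

For the second, apply (3.6) with $L'=\max(L,r^{2.01})$ and use (2.12). On the support of $1-\phi(\lambda/r')$ use instead $\langle\lambda/L\rangle^{-2}\lesssim(L/L')^2\langle\lambda/L'\rangle^{-2}$.

(ii) We may assume that $\eta$ is small. Let $y\in T_{r_1}$, so that $V(y)\ge c$. The function $H^0(p)=\Phi(\sum g^{jk}(y)p_jp_k-V(y))$ then satisfies $|H^0|+|\nabla H^0|\ge c$. Freeze all variables in (2.4) and take $\ell$ along $\nabla H^0(\bar p)$. This gives (3.2) in setting (b) at every $\bar p$, with a small constant $r'$ in place of $r$.

Apply Proposition 3.2 to $B=\zeta(P)b\Pi_yb^*$, where $\zeta$ runs over a finite partition of unity at scale $r'$ on $\{|p|\le C\}$. The remaining part of $b$ is $O(\eta^N)$ by Proposition 2.1. Hence the Fourier transform of $\phi(\lambda/r')N_y$ is $O(\langle u\rangle^{-N})$ for $|u|\le c/\eta$.

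Now (3.6) with $L'=1$ gives $m_y(\eta)\lesssim\eta$. As in (i), we also get $N_y(k_L)=O(L^N)$. Finally use (3.5) with $r_0=r_1$, and apply (i) to the finitely many shells. ∎

### 3.3. Passage to the model operator

**Proposition 3.4.**
$$\Big|\int e(x,x,0)\psi\,dx-(2\pi h)^{-4}N_{\chi_*}(\Theta)\Big|\lesssim h^{-4}m_{\chi_*}(\hbar)+h^N.$$

*Proof.* Write $A'=2A$, and regard $\chi_*$ as multiplication by $\chi_*(x)$. Let $\equiv$ denote equality modulo $O(h^N)$ in the trace norm.

(i) If $k^{(j)}=O(\langle\lambda\rangle^{-j})$ for all $j$, then $k(A')\psi_0\equiv\chi_*k(\mathcal A)\psi_0$. Indeed, with $R=(\mathcal A-\zeta)^{-1}$,
$$(A'-\zeta)^{-1}\psi_0-\chi_*R\psi_0=-(A'-\zeta)^{-1}[\mathcal A,\chi_*]R\psi_0.$$
Using nested cutoffs $\chi'$ between $\psi_0$ and $\chi_*$, write $[\mathcal A,\chi_*]R\psi_0$ as a product of arbitrarily many factors $\pm[\mathcal A,\chi']R$ and $\psi_0$. Each factor has norm $O(h\langle\zeta\rangle^{1/2}/|\operatorname{Im}\zeta|)$.

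For $\lambda\geq1$, the operator $\mathcal A$ has $O(h^{-4}\lambda^4)$ eigenvalues below $\lambda$. So each factor also has Schatten 9-norm $O(h^{-4/9}\langle\zeta\rangle/|\operatorname{Im}\zeta|)$. Use the latter bound for nine factors and the former for the others, and apply the Helffer–Sjöstrand formula. The integral converges at infinity, since each further factor gains $\langle\zeta\rangle^{-1/2}$.

(ii) For $|u|\le c/\hbar$,
$$[\mathcal A,\chi_*]e^{iu\mathcal A}\phi(\mathcal A)\psi_0=[\mathcal A,\chi_*]\tilde\phi(\mathcal A)\cdot e^{iuH}\cdot\phi(\mathcal A)\psi_0\equiv0,$$
where $\tilde\phi\in C_0^\infty$ and $\tilde\phi\phi=\phi$. Indeed, by (2.3) the last factor is localized to $|X_j|\le\frac32\delta$ for every $j$. The first is a sum of four terms, the $j$-th localized to $|X_j|\ge\frac52\delta$. Proposition 3.1 bounds the operator norm, and the rank is $O(h^{-4})$.

(iii) Put $L=C\hbar$ with $C$ large. Convolving $\rho_0$ with $\sup_{|t|\le1}|\Theta-\Theta_1|(\cdot+t)$ gives a Schwartz function $\Upsilon\ge|\Theta-\Theta_1|$ with $\operatorname{supp}\hat\Upsilon\subset[-1,1]$.

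Let $k$ be $\Theta_L$ or $\Upsilon(\cdot/L)$. The Fourier transform of $k'$ is bounded and supported in $|u|\le1/L$. So (i), (ii) and Duhamel's formula give
$$k(A')\phi(A')\psi_0\equiv k(A')\chi_*\phi(\mathcal A)\psi_0\equiv\chi_*(k\phi)(\mathcal A)\psi_0.$$
Part (i) applies directly to $k(1-\phi)$. Also $((1-\phi_1^2)k)(\mathcal A)\equiv0$. Hence, by (2.10),
$$\operatorname{Tr}\psi_0k(A')\psi_0=(2\pi h)^{-4}N_{\chi_*}(k)+O(h^N).$$
Both measures are positive, and $|\Theta-\Theta_L|\le\Upsilon(\cdot/L)\lesssim\langle\lambda/\hbar\rangle^{-2}$. The result follows. ∎

## 4. Calculations

Put $\mathcal R_\chi(k)=N_\chi(k)-N^0_\chi(k)$, where $N_\chi$ is taken at the physical parameters (0.4).

### 4.1. Scales covered by the propagation estimates

**Proposition 4.1.** *(i) Under the assumptions of Proposition 3.3(i), $\mathcal R_\chi(k_L)=O(\varepsilon^2L^N)$.*

*(ii) $\mathcal R_{\chi_*}(k_L)=O(\hbar L^N)$ for $C_*\eta\le L\le1$, and $\mathcal R_{\chi_*}(\Theta_1)=O(\hbar)$.*

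*Proof.* Let a function $\mathcal G$ be $O(L^N)$ on a box with sides at least $cL$. Suppose that each of its derivatives is bounded by some power of $1/L$. Then every derivative is $O(L^N)$. This follows by induction from Landau's inequality
$$\|\mathcal G'\|_\infty\lesssim t^{-1}\|\mathcal G\|_\infty+t\|\mathcal G''\|_\infty,$$
with $t$ a high power of $L$. We apply this to $\mathcal G(\varepsilon,\eta)=N_\chi(k_L)$, with $\hbar=\eta\varepsilon^2$. The polynomial bounds come from (2.8).

(i) Fix $\eta$. Proposition 3.3(i) applies to all $\varepsilon'$ with $|\varepsilon'|\le\max(|\varepsilon|,cL)$. So $\partial_\varepsilon^2\mathcal G=O(L^N)$ there. Since $\mathcal G$ is even in $\varepsilon$, the claim follows.

(ii) Take $\chi=\chi_*$ and the box $|\varepsilon'|\le\varepsilon_0$, $0\le\eta'\le\min(c_0,L/C_*)$. By Proposition 3.3(ii), $\partial_\eta\partial_\varepsilon^2\mathcal G=O(L^N)$ on it. At $\eta=0$ the change of variables $x=X-\varepsilon Jp$ gives
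$$\mathcal G(\varepsilon,0)=\iint\psi(x)(\phi_1^2k_L)\Big(\sum g^{jk}(x)p_jp_k-V(x)\Big)\,dx\,dp,$$
because $\chi_*(X)=1$ on the support of the integrand. This does not depend on $\varepsilon$. Together with evenness, it gives
$$\mathcal G(\varepsilon,\eta)-\mathcal G(0,\eta)=O(\eta\varepsilon^2L^N).$$
For $\Theta_1$ the same argument works for all $\eta\le c_0$, since all derivatives are bounded. ∎

### 4.2. The remaining scales

**Proposition 4.2.** *Let $\chi$ be an $r$-cutoff, and let*
$$\varepsilon\le r^{3/2},\qquad\hbar\le r^{3.1},\qquad r^{2.01}\le L\lesssim\eta.$$
*Then $|\mathcal R_\chi(k_L)|\lesssim\hbar r^{0.02}$.*

If $r\ge r_1$, then $L\asymp\eta\asymp1$, and the claim follows from smoothness and evenness. So let $r\le r_1$. I first move $\hbar$ to 0, and then $\varepsilon$.

By the Helffer–Sjöstrand formula, $k_L(H)$ is an integral of $LR$, where $R=(H-L\zeta)^{-1}$. The measure of integration absorbs every power of $\langle\zeta\rangle$ and of $|\operatorname{Im}\zeta|^{-1}$, so I allow such powers in the constants. With this convention, $|\lambda-L\zeta|^{-1}\lesssim L^{-1}\langle\lambda/L\rangle^{-1}$.

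*Proof, Part I: variation of $\hbar$.* Keep $\varepsilon,\eta$ fixed, and let $\hbar$ run over $(0,\eta\varepsilon^2]$. It suffices to show
$$|\partial_\hbar N_\chi(k_L)|\lesssim r^{0.02}. \tag{4.1}$$

(i) *The derivative.* For symbols independent of $\hbar$, the Moyal product satisfies $\partial_\hbar(a_1\#a_2)=-\frac i2\sum J_{jk}\,\partial_ja_1\#\partial_ka_2$, where $\partial_j=\partial_{X_j}$. Differentiating $(H-L\zeta)R=1$ therefore gives, on the level of symbols,
$$\partial_\hbar R=-R(\partial_\hbar H)R-\tfrac i2\sum J_{jk}R(\partial_jH)R(\partial_kH)R.$$

Differentiate (2.8) and integrate against $\chi$. The derivative of the heat operator produces $\Delta\chi$ and contributes $O(r^{-2}r^3)$. By (2.7), the terms with at most two resolvents contribute $O(L^{-1}r^3)=O(r^{0.99})$. It remains to bound $L\int_{T_r}|\mathcal T(y)|\,dy$, where
$$\mathcal T(y)=\sum J_{jk}\operatorname{tr}\big(\tilde v^*(\partial_jH)R(\partial_kH)v\big),\qquad v=Rb\Pi_y,\quad\tilde v=R^*b\Pi_y.$$

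(ii) *Localization of $v$.* All bounds for $v$ below hold for $\tilde v$ too. Put
$$s=r^{1.09},\qquad\alpha=L^{-1}(\eta+s)^{1/2},\qquad\alpha_1=\alpha+s^{-1}.$$
Then $\varepsilon\le s$, $\hbar/L\le s$ and $\hbar^{1/2}\le s\eta^{1/2}$. By (2.11) at the scale $\max(s,L)$, every decaying $T$ satisfies
$$\|RT\Pi_y\|_2\lesssim\alpha. \tag{4.2}$$
Commuting $X_j$ with $R$ and using (2.7),
$$\|(X_j-y_j)v\|_2\lesssim\hbar L^{-1}\alpha+\hbar^{1/2}L^{-1}\lesssim s\alpha.$$
Also $\|Hv\|_2\lesssim1$. So (2.4) gives, for regular $T$,
$$\|(T-T_y)v\|_2\lesssim s\alpha,\qquad\|\langle H_y/s\rangle v\|_2\lesssim\alpha_1. \tag{4.3}$$

(iii) *Diagonal parts.* Let $y\in T_r\setminus\Sigma$. Write $\mathcal T(y)$ in an orthonormal basis $\ell_1,\dots,\ell_4$ with $\ell_1,\ell_2,\ell_3\in\ker d\kappa(y)$. Since $J$ is antisymmetric, every non-zero term has $j\le3$ or $k\le3$.

Take $\omega_j=\kappa^{-2}(\ell_jw)\times w$, so that $\ell_jw+\omega_j\times w=(\ell_j\kappa)w/\kappa$. Let $\beta_j=O(1/\kappa)$ be the corresponding quadratic form, and put
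$$C_j=\tfrac i\eta[\beta_j,H],\qquad H_j=\partial_jH+C_j=\mathcal D_{\ell_j,\omega_j}H.$$
The families $\kappa H_j$ and $\kappa^2H_j\beta_k$ are regular, uniformly in $y$. By (2.5) and (2.6), $(H_j)_y$ is diagonal with entries $\Phi'(\lambda_I)\,\ell_j\lambda_I$. So (4.3) and Proposition 1.3(ii) give
$$\|H_jv\|_2\lesssim(M_s+s/\kappa)\alpha_1\quad\text{for all }j,\qquad\|H_jv\|_2\lesssim(r/\kappa)\alpha_1\quad\text{for }j\le3, \tag{4.4}$$
$$\|H_jv\|_2+\kappa\|H_j\beta_kv\|_2\lesssim(1+s/\kappa)\alpha. \tag{4.5}$$

(iv) *The estimate.* Write
$$(\partial_jH)R(\partial_kH)=H_jRH_k-H_jRC_k-C_jR(\partial_kH).$$
By (4.4), the first term contributes $O\big(L^{-1}(r/\kappa)(M_s+s/\kappa)\alpha_1^2\big)$ to $\mathcal T$.

In the other two terms, the identity $RC_jR=\frac i\eta(R\beta_j-\beta_jR)$ removes one resolvent. Up to a factor of modulus $1/\eta$, they become the traces of
$$\tilde v^*H_j(R\beta_kb\Pi_y-\beta_kv)\qquad\text{and}\qquad(\tilde v^*\beta_j-\Pi_yb^*\beta_jR)(\partial_kH)v.$$
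Use (4.5), the bound $\|\beta_j\partial_kH\|\lesssim1/\kappa$, and (4.2) with $T=\kappa\beta_jb$. Both traces are $O\big(\kappa^{-1}(1+s/\kappa)\alpha^2\big)$. Altogether,
$$L|\mathcal T|\lesssim\frac r\kappa\Big(M_s+\frac s\kappa\Big)\Big(\frac{\eta+s}{L^2}+\frac1{s^2}\Big)+\frac{\eta+s}{\eta L\kappa}\Big(1+\frac s\kappa\Big).$$
Integrate by Proposition 1.3(i),(iii), using $L\lesssim\eta$:
$$L\int_{T_r}|\mathcal T|\lesssim l\Big(\frac{r^{7/2}s^{1/2}}{L^2}+\frac{r^3s}{L^2}+\frac{r^4}{s^2}+\frac{r^3}L\Big)\lesssim l\,r^{0.025}.$$
This proves (4.1).

*Proof, Part II: variation of $\varepsilon$.* Now $\hbar=0$, so $X=y$ is a parameter. Let $H(t)$ and $B(t)$ be the operators $H$ and $bb^*$ on the fast space, with $t$ in place of $\varepsilon$. Then $N_y(k_L)$ is the even function
$$\mathcal G(t)=\operatorname{tr}\big(B(t)\,k_L(H(t))\big).$$
I claim that
$$|\mathcal G(\varepsilon)-\mathcal G(0)|\lesssim\frac{\eta\varepsilon^2}{L(\gamma(y)+L)}. \tag{4.6}$$
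By Proposition 1.3(i), the integral of the right side over $T_r$ is $O(\eta\varepsilon^2r^{0.99}l^2)$. So (4.6) completes the proof.

(i) *A general bound.* Conjugating $H(t)$ and $B(t)$ by a unitary family equal to 1 at $t=0$ does not change $\mathcal G$. Suppose that after such a conjugation, for $|t|\le\varepsilon$ and $j\le2$,
$$\|H'(t)\|\lesssim a_1\le1,\qquad\|H''(t)\|\lesssim a_2,\qquad\|B^{(j)}(t)\|+\|B^{(j)}(t)\|_1\lesssim a_0^j.$$
Then
$$|\mathcal G(\varepsilon)-\mathcal G(0)|\lesssim(\eta+\varepsilon a_1)\min\Big\{1,\ \varepsilon^2\Big(a_0^2+\frac{a_1^2}{L^2}+\frac{a_2}L\Big)\Big\}. \tag{4.7}$$

Indeed, by the min-max principle the eigenvalues of $H(t)$ below 1 differ from those of $H_y$ by $O(\varepsilon a_1)$. Counting as in (2.11), with $E=\mathbf 1(H(t)\le1)$,
$$\|E\langle H(t)/L\rangle^{-1}\|_2^2\lesssim\eta+\varepsilon a_1.$$
On the range of $1-E$ we have $R=O(1)$ and $k_L=O(L^2)$. Hence
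$$|\operatorname{tr}(B^{(j)}k_L(H))|+L^2\|RB^{(j)}R\|_1\lesssim a_0^j(\eta+\varepsilon a_1).$$
This bounds $\mathcal G$. It also bounds $\mathcal G''$, which consists of $\operatorname{tr}(B''k_L(H))$ and integrals of
$$L\operatorname{tr}(B'RH'R),\qquad L\operatorname{tr}(BRH''R),\qquad L\operatorname{tr}(BRH'RH'R).$$
Since $\mathcal G'(0)=0$, (4.7) follows.

(ii) *Near the resonance: $\gamma\le\max(L,\varepsilon)$.* Use (4.7) without conjugation, with $a_0=a_1=a_2=1$. If $\varepsilon\le L$, it gives $O(\eta\varepsilon^2/L^2)$. If $\varepsilon\ge L$, it gives $O(\eta+\varepsilon)=O(\eta\varepsilon/L)$. In both cases (4.6) holds.

(iii) *Away from the resonance: $\gamma\ge\max(L,\varepsilon)$.* The symbol of $(\partial_\varepsilon\mathcal A)_y$ is an odd polynomial of degree at most 3. Choose the frame so that $\mathcal A_y$ has the symbol $f_1|z_1|^2+f_2|z_2|^2-V$.

The map $\frac i\eta[\,\cdot\,,\mathcal A_y]$ multiplies each odd monomial in $z,\bar z$ of degree at most 3 by $2i(j_1f_1+j_2f_2)$, where $j_1,j_2$ are integers and $|j_1|+|j_2|\in\{1,3\}$. These factors have modulus at least $c\gamma$, because $|f_1-2f_2|=3f\gamma$. So there is a real polynomial $G_0=O(1/\gamma)$ of degree at most 3 with
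$$\tfrac i\eta[G_0,\mathcal A_y]=-(\partial_\varepsilon\mathcal A)_y.$$

Put $G=\phi_2(\mathcal A_y)G_0\phi_2(\mathcal A_y)$, where $\phi_2\in C_0^\infty$ is real and equals 1 on a large interval. The symbol of $G$ is $O(1/\gamma)$ in $\mathcal S$. So each application of $\mathcal D=\frac i\eta[G,\cdot\,]$ to a regular symbol costs a factor $1/\gamma$. The operator $G_0$ connects only levels at distance $O(\eta)$, and $\Phi$ is constant above 3. Therefore (2.6) gives
$$\mathcal DH(0)+H'(0)=0.$$
Consequently $\mathcal DH(t)+H'(t)=O(\varepsilon/\gamma)$ as a symbol.

Conjugate by $e^{itG/\eta}$. This replaces $\partial_t$ by $\partial_t+\mathcal D$. Since $\varepsilon\le\gamma$, we may take $a_1=\varepsilon/\gamma$ and $a_0=a_2=1/\gamma$. Put $\xi=\varepsilon^2/\gamma$. As $\gamma\ge L$, (4.7) gives
$$|\mathcal G(\varepsilon)-\mathcal G(0)|\lesssim(\eta+\xi)\min(1,\xi/L)\le\eta\xi/L+\xi\lesssim\eta\xi/L.$$
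This is (4.6). ∎

## 5. Proof of Theorem 0.1

Let $[t]$ denote the least power of two not smaller than $t$. Use the partition (3.5) with
$$r_0=\big[\max(\varepsilon^{2/3},\hbar^{1/3.1})\big].$$
For small $\varepsilon_0$ we have $r_0\le r_1$. Every $r\ge r_0$ satisfies $\varepsilon\le r^{3/2}$ and $\hbar\le r^{3.1}$. Put
$$L_*=\min(1,[C_*\eta]),\qquad L_{r_0}=\min(L_*,[r_0^{2.01}]),\qquad L_r=\min(L_*,[C_*\hbar/r])\quad(r>r_0).$$

By Proposition 3.3(i), $m_{\chi_r}(L_r)\lesssim\hbar r^{0.09}$ for $r>r_0$. By Proposition 3.3(ii) and (2.12),
$$m_{\chi_{r_0}}(L_{r_0})\lesssim\min(\eta r_0^3,\ r_0^{3.1})\lesssim\hbar.$$
Hence
$$\sum_rm_{\chi_r}(L_r)\lesssim\hbar, \tag{5.1}$$
and the same holds for $N^0$. All $L_r$ are at least $c\hbar$, so also $m_{\chi_*}(\hbar)\lesssim\hbar$. In view of Proposition 3.4 and (2.9), it remains to prove $\mathcal R_{\chi_*}(\Theta)=O(\hbar)$.

With all sums running over powers of two,
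$$\mathcal R_{\chi_*}(\Theta)=\mathcal R_{\chi_*}(\Theta_1)+\sum_{L_*\le L<1}\mathcal R_{\chi_*}(k_L)+\sum_r\sum_{L_r\le L<L_*}\mathcal R_{\chi_r}(k_L)+\sum_r\mathcal R_{\chi_r}(\Theta-\Theta_{L_r}).$$
The first two terms are $O(\hbar)$ by Proposition 4.1(ii). The last is $O(\hbar)$ by (5.1), since $|\Theta-\Theta_L|\lesssim\langle\lambda/L\rangle^{-2}$.

In the double sum $L\lesssim\eta$. Terms with $L<r^{2.01}$ occur only for $r>r_0$. By Proposition 4.1(i), each of them is $O(\varepsilon^2L^2)=O(\hbar L)$. For each $r$ there are $O(\log(2/r))$ other terms, and each is $O(\hbar r^{0.02})$ by Proposition 4.2. So the double sum is at most
$$C\hbar\sum_r\big(r^2+r^{0.02}\log(2/r)\big)\lesssim\hbar.$$
The left side of (0.3) is therefore $O(h^{-4}\hbar)=O(\mu^{-1}h^{-3})$. ∎
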